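\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\ov}{\overline}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Prim}{\mathrm{Prim}}
\newenvironment{proof}{\noindent{\it Proof:}}{\hfill$\Box$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defi}[lemma]{Definition}

\title{The operad and the Hopf algebra of\\ one-particle irreducible graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
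\maketitle

\section{Introduction}

The core Hopf algebra is introduced by Bloch and Kreimer in \cite{BK}. It is generated by the one-particle irreducible (1PI) graphs, that is, the connected graphs without bridges. Its coproduct extracts and contracts all the 1PI subgraphs, with no restriction coming from power counting; the renormalization Hopf algebras of \cite{CK} are quotients of its version with external legs \cite{Kcore,KvS}. If the 1PI subgraphs of a graph are pairwise nested or disjoint, its coproduct is that of a rooted tree. In general they overlap. Overlaps are handled in \cite{Kover} by replacing a graph with a sum of decorated trees; see also \cite{KW,Kock}.

This leaves two questions, to which we have found no answer in the literature. Can the overlaps be removed altogether, so that the core Hopf algebra is itself a Hopf algebra of trees? Is it cofree, as is the Hopf algebra of all decorated rooted trees (\cite{Foissy}, see also \cite{Chapoton})? The second property does not follow from the first one and \cite{Foissy}. Indeed, a graph has only finitely many insertion places, so one can only expect a Hopf subalgebra of the Hopf algebra of all trees, and cofreeness does not pass to Hopf subalgebras.

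We answer both questions positively for graphs without tadpoles (edges joining a vertex to itself). If tadpoles are kept, the second answer is negative. The main result is Theorem \ref{main}: {\it under insertion, the 1PI graphs without tadpoles span a free operad}. The same holds for $k$-edge-connected graphs for every $k\geq 2$, and the edges may be coloured, directed or odd. After some preliminaries on right modules over an operad, we prove that the Lie algebra attached to a free operad is free (Theorem \ref{lie}). We then study graphs with one or two distinguished vertices, which leads to the main result.

We deduce that the core Hopf algebra without tadpoles is isomorphic to a Hopf algebra of decorated rooted trees and to a shuffle Hopf algebra, and that its Hochschild cohomology vanishes in degrees $\geq 2$ (Theorem \ref{core}). Finally, the bridgeless graphs span a free graded Lie subalgebra of each of Kontsevich's graph complexes. Our graphs have no external legs, and the method does not cover graphs with bridges.

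\section{Results on species and operads}

\subsection{Notation}

The base field $K$ has characteristic zero. Vector spaces carry a cohomological $\mathbb{Z}$-grading and tensor products obey the Koszul rule; we do not write the signs which this rule dictates. This grading is needed only for Section \ref{sec:GC}. We refer to \cite{BLL} for species and to \cite{LV} for operads.

A {\it species} $M$ is a functor from finite sets and bijections to vector spaces. The cardinality of $I$ is the {\it arity} of $M(I)$, and $M^+$ is the part of $M$ of arity $\geq 1$, except for operads, where it is the part of arity $\geq 2$. We use the product, the composition and the derivative:
\begin{eqnarray*}
(M\cdot N)(I)&=&\bigoplus_{I=I_1\sqcup I_2}M(I_1)\otimes N(I_2),\\
(M\circ N)(I)&=&\bigoplus_{\pi\ \mathrm{partition\ of}\ I}M(\pi)\otimes\bigotimes_{B\in\pi}N(B),\\
M'(I)&=&M(I\sqcup\{*\}).
\end{eqnarray*}
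Algebras, their left modules and symmetric algebras $S(M)$ are taken with respect to the product $\cdot$ . By Maschke's theorem every subspecies has a complement, which can be chosen homogeneous for any given gradings.

Our species have a second grading, the {\it $q$-degree}, with values in $\mathbb{N}$; it will count edges. We assume that each component $M(n)_m$ of arity $n$ and $q$-degree $m$ is finite-dimensional, and we put
$$f_M(X)=\sum_{n,m}\dim M(n)_m\;q^m\,\frac{X^n}{n!}\ \in\ \mathbb{Q}[[q]][[X]].$$
Then $f_{M\cdot N}=f_Mf_N$ and $f_{M'}=f_M'$, and $f_{M\circ N}=f_M\circ f_N$ if $N(\emptyset)=0$.

All operads $\cP$ are reduced: $\cP(0)=0$ and $\cP(1)=K$. The partial compositions are written $\circ_i$. We denote by $\cF(W)$ the free operad on a species $W$ such that $W(0)=W(1)=0$.

\subsection{Free right modules}

Let $\cP$ be an operad, and $f=f_\cP$. For a right $\cP$-module $R$, we denote by $\ov R$ the quotient of $R$ by the span of the elements $r\circ_ip$, $p\in\cP^+$. Products and symmetric algebras of right modules are right modules, and
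$$\ov{R_1\cdot R_2}=\ov{R_1}\cdot\ov{R_2},\qquad \ov{S(R)}=S(\ov R).$$
A section of $R\longrightarrow\ov R$ gives a morphism $\ov R\circ\cP\longrightarrow R$, which is surjective by induction on the arity. We say that $R$ is {\it free up to arity $n$} if this morphism is bijective in arities $\leq n$. This means that
$$f_R\equiv f_{\ov R}\circ f \pmod{X^{n+1}},$$
so it does not depend on the section. We say that $R$ is {\it free} if this holds for all $n$. Choosing the section separately on each summand, we see that a direct summand of a module which is free up to arity $n$ is free up to arity $n$.

The derivative $\cP'$ is an algebra, with product $cc'=c\circ_*c'$. If $R$ is a right $\cP$-module, so is $R'$, by composition at the inputs other than $*$; moreover $\cP'$ acts on the right on $R'$ by $\circ_*$. The algebra $\cP'$ and its right module structure are used in \cite{Khoroshkin,DU} to study enveloping algebras.

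\begin{lemma}\label{deriv}
Let $R$ be a right $\cP$-module and let $D\subseteq R'$ be a right $\cP$-submodule such that the map $D\cdot\cP'\longrightarrow R'$, $d\otimes c\longmapsto d\circ_*c$, is bijective. If $D$ is free up to arity $n-1$, then $R$ is free up to arity $n$.
\end{lemma}
\begin{proof}
The species $(\ov R)'$ is the quotient of $R'$ by the elements $r\circ_ip$, $p\in\cP^+$. Those for which $*$ is an input of $p$ span $R'\circ_*(\cP')^+=D\circ_*(\cP')^+$, and the quotient of $R'$ by them is the right module $D$. Dividing by the other ones gives $(\ov R)'\simeq\ov D$. Hence, modulo $X^n$,
$$f_R'=f_D\,f'\equiv(f'_{\ov R}\circ f)\,f'=(f_{\ov R}\circ f)'.$$
As $R(\emptyset)=\ov R(\emptyset)$, the result follows by integration.
\end{proof}

\begin{lemma}\label{series}
Let $W=\ov{\cP^+}$ be the species of indecomposables of $\cP$. If $f=X+f_W\circ f$, then $\cP$ is isomorphic to $\cF(W)$.
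\end{lemma}
\begin{proof}
A section of $\cP^+\longrightarrow W$ gives a surjective morphism of operads $\cF(W)\longrightarrow\cP$. Since $\cF(W)^+=W\circ\cF(W)$, the series of $\cF(W)$ satisfies the same equation as $f$. This equation has only one solution without constant term, because $X^2$ divides $f_W$. So the morphism is bijective.
\end{proof}

\section{Lie algebra of an operad}

\subsection{Construction}

Let $\cP$ be an operad, and let $A=\bigoplus_n\cP(n)_{S_n}$ be the free $\cP$-algebra on one generator $x$ of degree $0$. A derivation $\xi$ of $A$ is determined by $\xi(x)$, which is arbitrary. We say that $\xi$ has {\it weight} $d$ if $\xi(x)$ is homogeneous of degree $d+1$ in $x$. Then
$$\Der(A)=K\epsilon\oplus\g(\cP),$$
where $\epsilon(x)=x$ and $\g(\cP)$ is the Lie algebra of derivations of positive weight. If $\xi$ has weight $d$, then $[\epsilon,\xi]=d\,\xi$. As a vector space, $\g(\cP)=\bigoplus_{n\geq2}\cP(n)_{S_n}$, and its bracket is, up to sign, the commutator of the product $p\otimes p'\longmapsto\sum_ip\circ_ip'$; see \cite{KM}.

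In the rest of this section, Lie algebras are graded by weights $\geq1$ and modules by weights $\geq0$. The part of positive weight of a module $M$ is a submodule, denoted by $M^+$. The first two points of the next lemma are classical.

\begin{lemma}\label{homol}
Let $\g$ be a Lie algebra and $M$ a $\g$-module.
\begin{enumerate}
\item If $H_1(\g,M)=0$, then $M$ is a free ${\cal U}(\g)$-module.
\item If $H_2(\g,K)=0$, then $\g$ is freely generated by any homogeneous complement of $[\g,\g]$.
\item Let $V$ be a $\g$-module concentrated in weights $\geq1$. If $H_1(\g,M)$ vanishes in weights $<d$, then $H_1(\g,V\otimes M)$ vanishes in weights $\leq d$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $R$ be the kernel of the surjection ${\cal U}(\g)\otimes H_0(\g,M)\longrightarrow M$ given by a section. Then $R/\g R\simeq H_1(\g,M)=0$, so $R=0$ by induction on the weight.

2. Write $\g=\mathfrak f/\mathfrak r$, where $\mathfrak f$ is free on the chosen complement, so that $\mathfrak r\subseteq[\mathfrak f,\mathfrak f]$. Hopf's formula gives $\mathfrak r/[\mathfrak f,\mathfrak r]\simeq H_2(\g,K)=0$, and $\mathfrak r=0$ in the same way.

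3. The submodules $V_{\geq j}\otimes M$ form a filtration which is finite in each weight. Its quotients are the $V_j\otimes M$, $j\geq1$, with trivial action on $V_j$, and $H_1(\g,V_j\otimes M)=V_j\otimes H_1(\g,M)$.
\end{proof}

\subsection{Case of a free operad}

We now suppose that $\cP=\cF(W)$, and we write $\g=\g(\cP)$. We shall construct a free resolution of length one of the trivial module.

Let $B$ be the free $\cP$-algebra on two generators $x,z$ of degree $0$. It contains $A$. Each $\xi\in\Der(A)$ extends to $B$ by $\xi(z)=0$; thus $\g$ acts on $B$, and acts on $\Der(B)$ by the bracket. For $b\in B$, let $b\partial_x$ be the derivation $x\mapsto b$, $z\mapsto0$, and let $b\partial_z$ be the derivation $x\mapsto0$, $z\mapsto b$. Since $\xi(z)=0$ and $\xi(x)$ does not involve $z$, the decomposition
$$\Der(B)=B\partial_x\oplus B\partial_z$$
is a decomposition of $\g$-modules, and $[\xi,b\partial_z]=\xi(b)\partial_z$. For $b\in B$ and $c\in B\partial_x$, let $b\triangleright c$ be the component of $[b\partial_z,c]$ in $B\partial_x$. By the Jacobi identity,
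$$\triangleright:B\otimes B\partial_x\longrightarrow B\partial_x$$
is a morphism of $\g$-modules. If $c(x)$ is linear in $z$, then $(b\triangleright c)(x)$ is obtained by substituting $b$ for $z$ in $c(x)$.

We consider the following three $\g$-modules:
\begin{itemize}
\item $A$, where the weight is the degree in $x$ minus one;
\item $\Lambda\subseteq B$, spanned by the $w(a_1,\ldots,a_{n-1},z)$ with $w\in W(n)$ and $a_i\in A$, where the weight is the degree in $x$;
\item $C\subseteq B\partial_x$, formed by the $c$ such that $c(x)$ is linear in $z$, where the weight is the degree of $c(x)$ in $x$.
\end{itemize}
We put $N=A\otimes C$. Its component of weight $0$ is spanned by $x\otimes z\partial_x$, so that there is an exact sequence
\begin{equation}\label{resol}
0\longrightarrow N^+\longrightarrow N\longrightarrow K\longrightarrow0.
\end{equation}

\begin{lemma}\label{self}
If $H_1(\g,N)$ vanishes in weights $<d$, then $H_1(\g,N^+)$ vanishes in weights $\leq d$.
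\end{lemma}
\begin{proof}
Consider $W(n)$ as a trivial module of weight $n-1$. The elements of $B$ are combinations of trees whose vertices are decorated by $W$ and whose leaves are decorated by $x$ or $z$. Removing the root vertex gives isomorphisms of weight-graded modules
$$A^+\simeq\bigoplus_{n\geq2}W(n)\otimes_{S_n}A^{\otimes n},\qquad
\Lambda\simeq\bigoplus_{n\geq2}W(n)\otimes_{S_{n-1}}A^{\otimes(n-1)}.$$
As $K$ has characteristic zero, each of these two modules is a direct summand of a module $V\otimes A$, with $V$ concentrated in weights $\geq1$.

A non-trivial tree with exactly one leaf $z$ can be cut in a unique way just below the vertex carrying this leaf. Hence $\triangleright:\Lambda\otimes C\longrightarrow C^+$ is an isomorphism of weight-graded modules. Consequently both ends of the exact sequence
$$0\longrightarrow A^+\otimes C\longrightarrow N^+\longrightarrow C^+\longrightarrow0$$
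are direct summands of modules $V\otimes N$, with $V$ concentrated in weights $\geq1$. We conclude with Lemma \ref{homol}-3.
\end{proof}

\begin{lemma}\label{euler}
The connecting map $H_1(\g,K)\longrightarrow H_0(\g,N^+)$ of (\ref{resol}) is injective.
\end{lemma}
\begin{proof}
The morphism $\triangleright:N\longrightarrow\Der(A)$ preserves the weight and sends $x\otimes z\partial_x$ to $\epsilon$. It therefore maps (\ref{resol}) to the exact sequence
$$0\longrightarrow\g\longrightarrow\Der(A)\longrightarrow K\longrightarrow0,$$
inducing the identity of $K$. The connecting map of the latter is an endomorphism of $\g/[\g,\g]$, induced up to sign by $\xi\longmapsto[\epsilon,\xi]$. In weight $d\geq1$ it is multiplication by $\pm d$, so it is injective. It factors through the connecting map of (\ref{resol}), which is therefore injective too.
\end{proof}

\begin{theo}\label{lie}
If $\cP$ is a free operad, then $\g(\cP)$ and all its homogeneous Lie subalgebras are free Lie algebras.
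\end{theo}
\begin{proof}
By Lemma \ref{euler}, $H_1(\g,N^+)\longrightarrow H_1(\g,N)$ is surjective. Lemma \ref{self} and an induction on the weight then give $H_1(\g,N)=0$ and $H_1(\g,N^+)=0$. So $N$ and $N^+$ are free over ${\cal U}(\g)$. If $\mathfrak k\subseteq\g$ is a homogeneous subalgebra, they are free over ${\cal U}(\mathfrak k)$ by the Poincar\'e--Birkhoff--Witt theorem. Hence (\ref{resol}) gives $H_2(\mathfrak k,K)=0$, and $\mathfrak k$ is free.
\end{proof}

\section{Operad of $k$-edge-connected graphs}

\subsection{Construction}

From now on, graphs are finite, may have multiple edges, and have no tadpoles. Let $\Gamma$ be a graph and $Z$ a set of vertices. We denote by $\Gamma_{|Z}$ the induced subgraph. If $Z\neq\emptyset$, we denote by $\Gamma/Z$ the graph obtained by deleting the edges of $\Gamma_{|Z}$ and merging $Z$ into one vertex $v$; we then say that $\Gamma$ is {\it obtained by inserting} $\Gamma_{|Z}$ at the vertex $v$ of $\Gamma/Z$.

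Let $E$ be a finite-dimensional graded vector space, with an involution $e\mapsto e^\tau$ of degree $0$. For a non-empty finite set $I$, let $\cG(I)$ be the free graded commutative algebra generated by symbols $e_{ij}$, linear in $e\in E$, where $i\neq j$ are in $I$ and $e_{ji}=(e^\tau)_{ij}$. The $q$-degree is the polynomial degree. A monomial has an underlying graph on the vertex set $I$, with one edge $\{i,j\}$ for each factor $e_{ij}$, and $\cG(I)$ is a direct sum indexed by these graphs. By the {\it span} of a family of graphs, we mean the sum of the corresponding summands. If $E=K$, in degree $0$ and with $\tau=Id$, the graphs on $I$ simply form a basis of $\cG(I)$.

The species $\cG$, with $\cG(\emptyset)=0$, is Kontsevich's operad of graphs \cite{Willwacher}. For $p\in\cG(I_1)$, $v\in I_1$ and $p'\in\cG(I_2)$, one obtains $p\circ_vp'$ by performing in $p$ the substitution
\begin{equation}\label{subst}
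e_{vj}\longmapsto\sum_{i\in I_2}e_{ij},
\end{equation}
and multiplying the result by $p'$. If $p$ and $p'$ are monomials, the graph of each term of $p\circ_vp'$ is obtained by inserting the graph of $p'$ at the vertex $v$ of the graph of $p$.

\begin{defi}
\textnormal{Fix an integer $k\geq2$. A set $Z$ of vertices of a graph is {\it thin} if fewer than $k$ edges join $Z$ to its complement. A graph is {\it $k$-edge-connected} if its only thin sets are the empty set and the set of all vertices. The span of the $k$-edge-connected graphs is denoted by $\cP$.}
\end{defi}

The graph with one vertex is $k$-edge-connected. For $k=2$, the other $k$-edge-connected graphs are the 1PI graphs.

\begin{lemma}\label{thin}
Let $\Gamma$ be obtained by inserting a $k$-edge-connected graph $\Gamma_2$ at a vertex of a graph $\Gamma_1$. The thin sets of $\Gamma$ are exactly the inverse images of the thin sets of $\Gamma_1$.
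\end{lemma}
\begin{proof}
If $Z$ contains some, but not all, of the vertices of $\Gamma_2$, then at least $k$ edges of $\Gamma_2$ leave $Z$. Any other set $Z$ is the inverse image of a set of vertices of $\Gamma_1$, and the same number of edges leave these two sets.
\end{proof}

In particular, $\cP$ is a suboperad of $\cG$. We put $f=f_\cP$.

\subsection{Graphs with white vertices}

Let $J$ be a non-empty finite set. We consider graphs on vertex sets $J\sqcup I$; the vertices in $J$ are {\it white} and those in $I$ are {\it black}. Such a graph is {\it admissible} if no non-empty set of black vertices is thin. Let $\cB_J(I)\subseteq\cG(J\sqcup I)$ be the span of the admissible graphs. By Lemma \ref{thin}, insertion at black vertices makes the species $\cB_J$ a right $\cP$-module.

A {\it piece} of a graph is either an edge between two white vertices, or a connected component of the subgraph induced on the black vertices, together with all the edges incident to this component. (These are the internally connected components of \cite{SW}.) A graph is admissible if and only if all its pieces are. Hence $\cB_J$ is the symmetric algebra on the span of the admissible pieces, for the product $\vee$ which glues two graphs along their white vertices; $\vee$ is just the product of polynomials.

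The {\it valence} of a graph will mean the sum of the valences of its white vertices. Inserting an element of $\cP$ at a black vertex changes neither the valence, nor the set of pieces, nor the white vertices to which each piece is attached. Inserting at a white vertex $a$ an element $c\in\cP'$, whose vertex $*$ becomes the new vertex $a$, gives
\begin{equation}\label{lead}
m\circ_ac=m\vee c_a+\mbox{terms of smaller valence}.
\end{equation}
Here $m$ and $c$ are homogeneous for the valence, and $c_a$ is $c$ with $*$ renamed $a$. Indeed, the first term is the one in which (\ref{subst}) leaves all the edges at $a$.

\begin{prop}\label{rightfree}
For every $J$, the right $\cP$-module $\cB_J$ is free.
\end{prop}
\begin{proof}
We show by induction on $n$ that all the $\cB_J$ are free up to arity $n$. This is clear for $n=0$.

The species $\cB_J'$ is the span of the graphs on $J\sqcup\{*\}\sqcup I$ such that
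\begin{description}
\item[\textnormal{(i)}] no non-empty subset of $\{*\}\sqcup I$ is thin.
\end{description}
Let us regard $*$ as a white vertex, so that $\cB'_J\subseteq\cB_{J\sqcup\{*\}}$. Let $D$ be the span of the graphs which satisfy (i) and
\begin{description}
\item[\textnormal{(ii)}] every piece is attached to at least one vertex of $J$.
\end{description}
Each of these conditions holds after an insertion at a vertex of $I$ if and only if it holds before. So $D$ is a direct summand of the right module $\cB_{J\sqcup\{*\}}$, and it is free up to arity $n-1$ by the induction hypothesis.

Let $\Gamma$ satisfy (i). It can be written in a unique way as $\Gamma_0\vee c$, where $\Gamma_0$ satisfies (ii) and $c$ is formed by $*$ and the pieces attached only to $*$. The graph $c$ is $k$-edge-connected, because its sets of black vertices are left by the same edges in $c$ and in $\Gamma$. For any $k$-edge-connected $c$, Lemma \ref{thin} shows that $\Gamma_0\vee c$ satisfies (i) if and only if $\Gamma_0$ does. Hence $\vee:D\cdot\cP'\longrightarrow\cB_J'$ is bijective. By (\ref{lead}), $\circ_*:D\cdot\cP'\longrightarrow\cB_J'$ is bijective too, and Lemma \ref{deriv} applies.
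\end{proof}

\subsection{Case of one white vertex}

We put $\cC=\cB_{\{*\}}=\cP'$. As a right module, $\cC=S(\cY)$, where $\cY$ is the span of the admissible pieces. Each of these pieces has valence at least $k$.

The product $\circ_*$ of $\cC$ is a morphism of right modules. So $\ov\cC$ is an algebra, whose underlying species is $S(\ov\cY)$. We put
$$W=\ov{\cP^+},\qquad w=f_W,\qquad u=f_{\ov\cC}.$$
Proposition \ref{rightfree} gives
\begin{equation}\label{one}
f'=u\circ f.
\end{equation}
The species $W'$ is the quotient of $\cC^+$ by the elements $p\circ_vp'$ with $p,p'\in\cP^+$. Those for which $*$ is not a vertex of $p'$ define $\ov\cC$, and the other ones are the products of two elements of $\cC^+$. Hence
\begin{equation}\label{W1}
W'\simeq\ov\cC^{\,+}/(\ov\cC^{\,+})^2.
\end{equation}

\subsection{Case of two white vertices}

We put $\cB=\cB_{\{a,b\}}$. A piece is attached only to $a$, only to $b$, or to both. Accordingly,
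$$\cB=S(\cY_a\oplus\cY_b\oplus\cZ)$$
as a right module, where $\cY_a$ and $\cY_b$ are copies of $\cY$, and $\cZ$ includes the edges $e_{ab}$.

By Lemma \ref{thin}, $\cB$ is stable under the insertions $m\circ_ac$ and $m\circ_bc$, $c\in\cC$. It is also stable under the left action
$$c\,.\,m=c\circ_*m,$$
which inserts $m$ at the white vertex of $c$. Indeed, let $Z$ be a non-empty set of black vertices of a term of $c\,.\,m$. If $Z$ meets $m$, then at least $k$ edges of $m$ leave $Z$. Otherwise $Z$ is a set of black vertices of $c$, and it is left by the same edges as in $c$.

Let $\cL$ be the quotient of $\cB$ by all the non-trivial insertions at $a$, at $b$ and at black vertices. By the operad axioms, the left action of $\cC$ induces a structure of left $\ov\cC$-module on $\cL$. By (\ref{lead}), the morphism of right modules
\begin{equation}\label{tri}
S(\cZ)\cdot\cC\cdot\cC\longrightarrow\cB,\qquad s\otimes c\otimes c'\longmapsto(s\circ_ac)\circ_bc',
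\end{equation}
is bijective. We may therefore identify $\cL$ with $\ov{S(\cZ)}=S(\ov\cZ)$, which is graded by the valence. Again by (\ref{lead}), the projection $\cB\longrightarrow\cL$ does not increase the valence, and its valence-preserving part is the morphism for $\vee$ which kills $\cY_a$ and $\cY_b$ and projects $\cZ$ onto $\ov\cZ$.

\begin{prop}\label{leftfree}
$\cL$ is a free left $\ov\cC$-module.
\end{prop}
\begin{proof}
Let $\delta:\cC\longrightarrow\cB$ be the substitution $e_{*i}\longmapsto e_{ai}+e_{bi}$. It is a morphism of right modules, it is multiplicative for $\vee$, and it preserves the valence. The terms of largest valence of $c\,.\,m$ are those in which all the edges of $c$ at $*$ are attached to $a$ or $b$, so
\begin{equation}\label{leadleft}
c\,.\,m=\delta(c)\vee m+\mbox{terms of smaller valence}.
\end{equation}
For $y\in\cY$ we have $\delta(y)=y_a+y_b+\theta(y)$, where $\theta:\cY\longrightarrow\cZ$ is a morphism of right modules.

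Let $\sigma:\cB\longrightarrow\cC$ be the substitution $e_{ai}\mapsto e_{*i}$, $e_{bi}\mapsto e_{*i}$, $e_{ab}\mapsto0$. It is a morphism of right modules and sends $\cZ$ into $\cY$. If $y\in\cY$ has valence $h$, then $\sigma\delta(y)=2^hy$, and so
$$\sigma\theta(y)=(2^h-2)\,y.$$
Since $h\geq k\geq2$, the map $\theta$ has a left inverse in the category of right modules. Hence the induced map $\ov\theta:\ov\cY\longrightarrow\ov\cZ$ is injective.

Let $\cZ_0$ be a homogeneous complement of its image. The action defines a map $\ov\cC\cdot S(\cZ_0)\longrightarrow\cL$ which does not increase the valence. By (\ref{leadleft}), its valence-preserving part is the isomorphism
$$S(\ov\cY)\cdot S(\cZ_0)\longrightarrow S\left(\ov\theta(\ov\cY)\oplus\cZ_0\right)=S(\ov\cZ).$$
So this map is bijective.
\end{proof}

The species $\cP''$ is the span of the $k$-edge-connected graphs in $\cB$. We put $\cJ=\cP''\cap S(\cZ)$ and $\ell=f_{\ov\cJ}$.

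\begin{lemma}\label{J}
\begin{enumerate}
\item $\ov\cJ$ is a left $\ov\cC$-submodule of $\cL$, and $\ov\cJ/\,\ov\cC^{\,+}.\,\ov\cJ\simeq W''$.
\item $u'=u\,\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{thin}, a graph obtained by inserting a $k$-edge-connected graph at any vertex of $\Gamma$ is $k$-edge-connected if and only if $\Gamma$ is. This has two consequences. First, $\cJ$ is a direct summand of the right module $S(\cZ)$, hence of $\cB$. Secondly, (\ref{tri}) restricts to a bijection
\begin{equation}\label{tri2}
\cJ\cdot\cC\cdot\cC\longrightarrow\cP''.
\end{equation}

1. By the first consequence, $\ov\cJ$ injects into $\cL$. By the second one, $\ov\cJ$ is the quotient of $\cP''$ by the non-trivial insertions at $a$, at $b$ and at black vertices, and it is the image of $\cP''$ in $\cL$. As $\cP''$ is stable under the left action of $\cC$, this image is a submodule.

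The species $W''$ is the quotient of $\cP''$ by the elements $p\circ_vp'$ with $p,p'\in\cP^+$. If $p'$ contains at most one of $a$ and $b$, this element is one of the insertions above. If $p'$ contains both, it belongs to $\cC^+.\,\cP''$, and such elements span $\cC^+.\,\cP''$. This gives the isomorphism.

2. The right module $\cJ$ is free by Proposition \ref{rightfree}. So (\ref{tri2}) gives $f''=(\ell\circ f)\,f'^2$. On the other hand, (\ref{one}) gives $f''=(u'\circ f)\,f'$. Therefore $u'\circ f=(\ell\circ f)\,f'=(u\ell)\circ f$, and $f$ is invertible for composition.
\end{proof}

\subsection{Freeness of $\cP$}

\begin{theo}\label{main}
For every $k\geq2$ and every $E$, the operad $\cP$ of $k$-edge-connected graphs is free.
\end{theo}
\begin{proof}
Let $V$ be a complement of $(\ov\cC^{\,+})^2$ in $\ov\cC^{\,+}$. By (\ref{W1}), $f_V=w'$. The product $V\cdot\ov\cC\longrightarrow\ov\cC^{\,+}$ is surjective, so the series of its kernel is
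$$\kappa=w'u-(u-1)=1-(1-w')\,u.$$
We show by induction on $n$ that $X^n$ divides $\kappa$. This holds for $n=1$, since $V(\emptyset)=0$.

Suppose that it holds for $n$. Then $V\cdot\ov\cC\longrightarrow\ov\cC$ is injective in arities $<n$. By Proposition \ref{leftfree}, so is $V\cdot\cL\longrightarrow\cL$, and so is its restriction $V\cdot\ov\cJ\longrightarrow\ov\cJ$. The image of this restriction is $\ov\cC^{\,+}.\,\ov\cJ$. Lemma \ref{J}-1 then gives
$$w''\equiv(1-w')\,\ell\pmod{X^n}.$$
Using Lemma \ref{J}-2, we obtain
$$\kappa'=w''u-(1-w')\,u'=u\left(w''-(1-w')\,\ell\right)\equiv0\pmod{X^n}.$$
So $X^{n+1}$ divides $\kappa$.

Thus $(1-w')\,u=1$. Composing with $f$ and using (\ref{one}), we get $(f-w\circ f)'=1$, that is, $f=X+w\circ f$. We conclude with Lemma \ref{series}.
\end{proof}

{\it Remark:} the theorem is false in general for $k=1$. With the choice of $E$ made in Section \ref{sec:GC}, the graph with a single edge is a binary operation which satisfies the Jacobi identity. In the proof, it is the factor $2^h-2$ that vanishes.

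\section{Applications}

\subsection{The core Hopf algebra}

We take $E=K$, in degree $0$, with $\tau=Id$. Let $\cH_k$ be the polynomial algebra on the isomorphism classes of $k$-edge-connected graphs with at least two vertices; the graph with one vertex is identified with $1$. The coproduct is
\begin{equation}\label{coprod}
\Delta(\Gamma)=\sum_{\pi}\ \prod_{Z\in\pi}\Gamma_{|Z}\ \otimes\ \Gamma/\pi,
\end{equation}
where $\pi$ runs over the partitions of the vertex set such that all the $\Gamma_{|Z}$ are $k$-edge-connected, and $\Gamma/\pi$ is obtained by contracting every $Z\in\pi$. The number of edges is a connected grading of $\cH_k$, with finite-dimensional components.

The Hopf algebra $\cH_2$ is the quotient of the core Hopf algebra of \cite{BK} by the ideal generated by the graphs with a tadpole. Indeed, contracting a connected subgraph which is not induced creates a tadpole, so that only the terms (\ref{coprod}) survive in this quotient.

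We recall the Hopf algebra $\cH({\cal Q})$ attached to an operad $\cal Q$; see \cite{CL}. As an algebra, it is the symmetric algebra on $\bigoplus_{n\geq2}({\cal Q}(n)^*)_{S_n}$, where duals are taken in each $q$-degree. The coproduct of an element of ${\cal Q}(I)^*$ is the sum of its images under the transposes of the compositions
$${\cal Q}(\pi)\otimes\bigotimes_{Z\in\pi}{\cal Q}(Z)\longrightarrow{\cal Q}(I),$$
where $\pi$ runs over the partitions of $I$ and the factors indexed by the blocks are multiplied together and written on the left.

If ${\cal Q}=\cF(W)$, this is a Hopf algebra of rooted trees. The trees have unlabelled leaves, and a vertex whose set of inputs is $I$ is decorated by an element of $W(I)^*$. The coproduct is the sum over the admissible cuts, each pruned subtree being replaced by a leaf.

\begin{lemma}\label{ident}
$\cH_k$ is isomorphic to $\cH(\cP)$, and its graded dual is isomorphic to ${\cal U}(\g(\cP))$.
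\end{lemma}
\begin{proof}
We identify a graph $\Gamma$ on $I$, having $m_{ij}$ edges between $i$ and $j$, with the linear form on $\cG(I)$ obtained by applying $\prod(\partial/\partial e_{ij})^{m_{ij}}$ and evaluating at $0$. By the chain rule, the transpose of the partial composition defined by (\ref{subst}) is $\Gamma\longmapsto\Gamma/I_2\otimes\Gamma_{|I_2}$. The graphs which are not $k$-edge-connected vanish on $\cP$, and the other ones form a basis of its dual. So the coproduct of $\cH(\cP)$ is (\ref{coprod}).

By the Milnor--Moore theorem \cite{MM}, the graded dual of $\cH(\cP)$ is the enveloping algebra of its primitive elements. These form the space $\bigoplus_{n\geq2}\cP(n)^{S_n}$, and their bracket is the commutator of the product transposed to $\Gamma\longmapsto\sum_Z\Gamma_{|Z}\otimes\Gamma/Z$. The map which sends $p\in\cP(n)^{S_n}$ to the derivation $x\longmapsto p(x,\ldots,x)/n!$ identifies this Lie algebra with $\g(\cP)$.
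\end{proof}

\begin{theo}\label{core}
Let $k\geq2$.
\begin{enumerate}
\item $\cH_k$ is isomorphic to the Hopf algebra of decorated rooted trees $\cH(\cF(W))$.
\item $\cH_k$ is isomorphic to $T(\Prim(\cH_k))$, with the shuffle product and the deconcatenation coproduct. In particular, it is cofree.
\item For every $p\in\Prim(\cH_k)$, there is a linear map $L_p:\cH_k\longrightarrow\cH_k$ such that $L_p(1)=p$ and
$$\Delta(L_p(y))=L_p(y)\otimes1+(Id\otimes L_p)\circ\Delta(y)\quad\mbox{for all }y\in\cH_k.$$
\item The Hochschild cohomology of the coalgebra $\cH_k$, with coefficients in any bicomodule, vanishes in degrees $\geq2$.
\end{enumerate}
The isomorphisms are isomorphisms of graded Hopf algebras.
\end{theo}
\begin{proof}
1. This follows from Theorem \ref{main} and Lemma \ref{ident}.

2. By Theorems \ref{main} and \ref{lie}, $\g(\cP)$ is a free Lie algebra, and we may choose its space of generators $G$ homogeneous for the number of edges. So ${\cal U}(\g(\cP))$ is the tensor algebra on the space $G$ of primitive generators. Its graded dual is the shuffle Hopf algebra on the graded dual of $G$, and this space is $\Prim(\cH_k)$.

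3. In a tensor coalgebra, appending the letter $p$ to a word defines such a map; see \cite{Foissy}.

4. A tensor coalgebra $T=T(V)$ has a resolution by cofree bicomodules
$$0\longrightarrow T\longrightarrow T\otimes T\longrightarrow T\otimes V\otimes T\longrightarrow0,$$
which is the graded dual of the standard resolution of a tensor algebra.
\end{proof}

{\it Remarks:}
\begin{enumerate}
\item The decorations in point 1 can be described directly. The space $W(I)^*$ consists of the linear combinations of $k$-edge-connected graphs on $I$ which are killed by $\Gamma\longmapsto\Gamma_{|Z}\otimes\Gamma/Z$ for every $Z\subsetneq I$ with at least two elements, graphs that are not $k$-edge-connected being counted as zero. It contains the graphs with no proper non-trivial induced $k$-edge-connected subgraph, and also combinations in which the contributions of such subgraphs cancel.
\item Point 2 fails for the core Hopf algebra with tadpoles. Dividing it by the graphs with at least two vertices leaves a cocommutative Hopf algebra, polynomial on the infinitely many graphs with one vertex. The dual Lie algebra thus contains an infinite-dimensional abelian subalgebra, and is not free.
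\end{enumerate}

\subsection{Graph complexes}\label{sec:GC}

Let $n\in\mathbb{Z}$, and let $E$ be spanned by one element $e$ of degree $1-n$, with $e^\tau=(-1)^ne$. Then $\cG$ is the operad $\mathsf{Gra}_n$ of \cite{Willwacher}. The graded Lie algebra underlying the graph complex $\mathsf{fGC}_n$ is that of an $n$-fold operadic suspension of $\mathsf{Gra}_n$, and $\mathsf{GC}_n$ is its subalgebra of connected graphs whose vertices are at least trivalent. Here we only consider finite linear combinations of graphs.

\begin{cor}
For every $n$, the connected bridgeless graphs with at least two vertices span a free graded Lie subalgebra of $\mathsf{fGC}_n$. The bridgeless graphs span a free graded Lie subalgebra of $\mathsf{GC}_n$.
\end{cor}
\begin{proof}
A suspension of a free operad is free. By Theorem \ref{main} with $k=2$, the first Lie algebra is therefore of the form $\g(\cF(W))$, and the second one is a homogeneous subalgebra of it. Theorem \ref{lie} applies to both.
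\end{proof}

{\it Remark:} this is a statement about the bracket only, since the differential can create bridges. We do not know whether the whole of $\mathsf{GC}_n$ is a free graded Lie algebra.

\section{Appendix}

We take $k=2$ and $E=K$.

\subsection{Generators of the operad}

Write $f=X+\sum p_nX^n/n!$ and $w=\sum w_nX^n/n!$. Let $b_n$ count, by number of edges, the 1PI graphs on $n$ labelled vertices with no cut vertex. With $s=q/(1-q)$, we have
$$b_2=qs,\qquad b_3=s^3,\qquad b_4=3s^4+6s^5+s^6.$$
The decomposition of a graph into blocks gives
$$p_2=b_2,\qquad p_3=b_3+3b_2^2,\qquad p_4=b_4+12b_2b_3+16b_2^3.$$
The equation $f=X+w\circ f$ then gives
$$w_2=b_2,\qquad w_3=b_3,\qquad w_4=b_4+2b_2b_3+b_2^3.$$

\subsection{Primitive elements of $\cH_2$}

Let $c_m$ be the number of 1PI graphs without tadpoles with $m\geq2$ edges, and let $d_m$ be the dimension of the corresponding component of $\Prim(\cH_2)$. By Theorem \ref{core}-2,
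$$\sum_{m}d_mq^m=1-\prod_{m\geq2}(1-q^m)^{c_m}.$$
The first values are:
$$\begin{array}{|c|cccc|}
\hline
m&2&3&4&5\\
\hline
c_m&1&2&4&8\\
d_m&1&2&4&6\\
\hline
\end{array}$$

\end{document}
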